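\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\la}{\langle\bl,\mathbf a\rangle}
\newcommand{\be}{\mathbf e}
\newcommand{\Ht}{\mathrm H}
\newcommand{\Hex}{H^{\mathrm{exc}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\convd}{\xrightarrow{(d)}}
\newcommand{\convp}{\xrightarrow{(p)}}

\title{Scaling limits of multitype Bienaym\'e trees\\ without moment assumptions}
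\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study irreducible multitype Bienaym\'e trees conditioned on a linear combination of their type counts being equal to $n$. Assuming neither criticality nor any moment, we prove that the tree rescaled by $n^{-1/2}$ converges to a deterministic multiple of the Brownian Continuum Random Tree. The multiple is nonzero exactly when a canonical tilt of the offspring distribution is critical with finite variance. For critical distributions, this replaces the exponential moment condition of Addario-Berry, Beltran, Stufler and Th\'evenin by a necessary and sufficient one. Their tail bound for the height holds in the same generality as our limit theorem. For critical distributions attracted to a stable law of index $\alpha\in(1,2]$, we prove convergence to the $\alpha$-stable tree. We also treat attached subcritical types, under a moment condition of optimal order, and conditioning on several type counts. The main tool is a local renewal theorem that needs only a first moment for the weight.
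\end{abstract}

\section{Introduction}

\subsection{Motivation}

A multitype Bienaym\'e tree records the genealogy of a population in which each individual carries one of finitely many types, and the type determines the law of its offspring. We are interested in the shape of such a tree, as a metric space, when it is conditioned to be large.

With one type, this is understood under minimal hypotheses. A critical tree with finite variance and $n$ vertices, rescaled by $n^{-1/2}$, converges to a multiple of the Brownian Continuum Random Tree (CRT) \cite{Ald}. Offspring laws attracted to a stable law lead to stable trees \cite{Duq}. Addario-Berry and Donderwinkel \cite{AD} showed that the height always has sub-Gaussian tails on the scale $\sqrt n$, and that it is $o(\sqrt n)$ for critical laws of infinite variance.

With several types there are several notions of size, and less is known. For critical trees conditioned on the number of vertices of one type, Miermont \cite{Mie} obtained the CRT under exponential moments, and Haas and Stephenson \cite{HS} under finite variance. Conditioning on a linear combination of the type counts, which includes the total number of vertices, was considered by Stephenson \cite{Ste} for local limits. Addario-Berry, Beltran, Stufler and Th\'evenin \cite{ABST} proved convergence to the CRT and tail bounds for the height under this conditioning, assuming criticality and exponential moments. Theirs is the closest earlier work. For infinite variance, Berzunza \cite{Ber} treated unconditioned forests and a conditioned alternating two-type model; the general conditioned case is raised in \cite[Section 4]{HS}. See \cite{AC} for a different regime, in which the types survive in the limit.

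The aim of this paper is to bring the multitype results to the generality of the monotype ones. Like \cite{Mie,ABST}, we cut the tree into \emph{blobs} at the vertices of one type (see also \cite{BS}). In \cite{ABST}, exponential moments make bad events so unlikely that they remain unlikely after conditioning. For the degrees and sizes of the blobs this fails when only a few moments are finite. Instead, we express the law of the size exactly through the Green function of a planar random walk, and we find the asymptotics of that function. This lets us compare the reduced tree with a conditioned monotype tree in total variation. For the height, we reduce the tree with respect to every type in turn, which removes the need to control the blobs at all.

\subsection{Background on random trees}

\subsubsection{Multitype Bienaym\'e trees}

Let $[K]=\{1,\dots,K\}$. An offspring distribution is a family $\bz=(\zeta^{(i)})_{i\in[K]}$ of probability measures on finite words over $[K]$. In the plane tree $\cT^{(i)}$ the root has type $i$, and each vertex of type $j$ independently receives a word with law $\zeta^{(j)}$, which lists the types of its children. We write $\cT=\cT^{(1)}$. Let $Z^{(i)}_j$ be the number of letters $j$ in a word with law $\zeta^{(i)}$, and let $M_{ij}=\E Z^{(i)}_j\in[0,\infty]$.

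For a tree $t$, we denote by $|t|$ its number of vertices, by $\#_it$ the number of those of type $i$, and by $\Ht(t)$ its height. For a set $J$ of types, $\#_Jt=\sum_{j\in J}\#_jt$. Fix $\bl\in\N_0^K\setminus\{0\}$ and call $\#_{\bl}t=\sum_i\lambda_i\#_it$ the \emph{weight} of $t$. Let $\cT_n$ be $\cT$ conditioned to be finite with weight $n$. We only consider $n\ge1$ for which this event has positive probability.

\subsubsection{Continuum trees and topology}

For $c\ge0$, we write $ct$ for the rooted tree $t$ with its graph distance multiplied by $c$ and with the uniform probability on its vertices. Convergence of trees refers to the rooted Gromov--Hausdorff--Prokhorov topology.

A continuous $f:[0,1]\to[0,\infty)$ with $f(0)=f(1)=0$ codes a real tree. It is the quotient of $[0,1]$ by the pseudo-distance $d_f(s,t)=f(s)+f(t)-2\min_{[s,t]}f$, rooted at $0$ and equipped with the image of Lebesgue measure. The standard Brownian excursion $\be$ codes the CRT $\cT_\be$.

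For $\alpha\in(1,2]$, let $\cS$ be the stable variable with $\E e^{-s\cS}=e^{s^\alpha}$, $s\geq0$. Its density $g$ is continuous, positive on $\mathbb R$, and vanishes at infinity. Let $\Hex$ be the normalized excursion of the height process of the associated L\'evy process \cite{Duq}. It codes the stable tree $\mathbf T_\alpha$, and $\mathbf T_2=\sqrt2\,\cT_\be$ in law.

\subsection{Main results for irreducible processes}

Our only standing assumption concerns the support of $\bz$.
\begin{itemize}
\item[(A)] The directed graph $\{(i,j):M_{ij}>0\}$ is strongly connected, some type has two or more children with positive probability, and each $\cT^{(i)}$ is finite with positive probability.
\end{itemize}

We call $\bz$ \emph{critical} if $M$ is finite with spectral radius $1$. In that case the trees are almost surely finite \cite{Har}, and $M$ has positive left and right $1$-eigenvectors $\mathbf a$ and $\mathbf b$ with $\sum_ia_i=\sum_ia_ib_i=1$. Choose an independent random type $\mathsf j$ with law $\mathbf a$, and set
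\begin{equation}\label{eq:Y}
Y=\sum_{k=1}^Kb_kZ^{(\mathsf j)}_k-b_{\mathsf j},\qquad \sigma^2=\E Y^2\in(0,\infty].
\end{equation}
The variable $Y$ is centred and bounded below. We have $\sigma<\infty$ if and only if all $Z^{(i)}_k$ have finite variance, and $\sigma$ is then the constant of \cite{Mie,ABST}.

For general $\bz$ satisfying (A), let $F_i(z)=\E[z^{\#_{\bl}\cT^{(i)}};|\cT^{(i)}|<\infty]$. By Lemma~\ref{lem:tilt}, these series have a common radius of convergence $\rho$, at which they are finite. The \emph{canonical tilt} $\bz_*$ is given by
\begin{equation}\label{eq:tilt}
\zeta_*^{(i)}(w)=\frac{\rho^{\lambda_i}}{F_i(\rho)}\,\zeta^{(i)}(w)\prod_{j=1}^KF_j(\rho)^{\#_jw}.
\end{equation}
If $\bz$ is critical, then $\bz_*=\bz$.

\begin{theorem}\label{thm:main}
For every $\bz$ satisfying {\rm(A)} and every $\bl$, there is $\gamma\in[0,\infty)$ such that
\[
n^{-1/2}\,\cT_n\convd\gamma\,\cT_\be .
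\]
If $\bz_*$ is critical with finite variance, then $\gamma=2/(\sigma\sqrt{\la})$, where $\sigma$ and $\mathbf a$ are computed from $\bz_*$. In all other cases $\gamma=0$, that is, $\Ht(\cT_n)/\sqrt n\to0$ in probability.
\end{theorem}

Thus, for critical $\bz$, the conclusion of the main theorem of \cite{ABST} holds if and only if the variance is finite.

When the variance is infinite, other normalizations give nontrivial limits. Suppose that $Y$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Then there is a nondecreasing sequence $(B_n)$, regularly varying with index $1/\alpha$, such that independent copies of $Y$ satisfy
\begin{equation}\label{eq:DA}
(Y_1+\dots+Y_n)/B_n\convd\cS .
\end{equation}
If $\sigma<\infty$, this holds with $\alpha=2$ and $B_n=\sigma\sqrt{n/2}$.

\begin{theorem}\label{thm:stable}
Suppose that $\bz$ is critical and satisfies {\rm(A)} and \eqref{eq:DA}. For every $\bl$, we have $\PP(\#_{\bl}\cT=n)\sim c/(nB_n)$ for some $c>0$, and
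\[
\la^{1-1/\alpha}\,\frac{B_n}{n}\,\cT_n\convd\mathbf T_\alpha .
\]
\end{theorem}

The hypothesis concerns the single real variable $Y$. No regularity is required of the individual laws $\zeta^{(i)}$. We do not prove that \eqref{eq:DA} is necessary for normalizations other than $\sqrt n$.

The tail bound of \cite{ABST} needs neither moments nor criticality.

\begin{theorem}\label{thm:height}
For every $\bz$ satisfying {\rm(A)} and every $\bl$, there are $C,c>0$ such that for all $n$ and all $x>0$,
\begin{equation}\label{eq:tail}
\PP(\Ht(\cT_n)>x)\le Ce^{-cx^2/n}+Ce^{-cx}.
\end{equation}
\end{theorem}

In particular, all moments of the rescaled height and diameter converge in Theorem~\ref{thm:main}.

\subsection{Main result for reducible processes}

As in \cite{ABST}, we next allow $K'\ge0$ additional subcritical types, and $\bl\in\N_0^{K+K'}\setminus\{0\}$.
\begin{itemize}
\item[(C)] The mean matrix is finite and has the form $A=\left(\begin{smallmatrix}M&M''\\0&M'\end{smallmatrix}\right)$. The $K\times K$ block $M$ is irreducible with spectral radius $1$, and $M'$ has spectral radius less than $1$. Every type occurs in $\cT$ with positive probability. Some type in $[K]$ has, with positive probability, two or more children with types in $[K]$.
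\end{itemize}
For $K'=0$ this is the critical case of (A). We define $a_1,\dots,a_K$, $\mathbf b$, $Y$ and $\sigma$ from the types in $[K]$ as before, and extend $\mathbf a$ to a left $1$-eigenvector of $A$. The extension is unique and positive.

\begin{theorem}\label{thm:red}
Assume {\rm(C)} and \eqref{eq:DA}. Suppose that for some $p\in(1,2]$ we have $nB_n=O(n^p)$, and $\E[(Z^{(i)}_j)^p]<\infty$ for all $i$ and all $j>K$. Then the conclusions of Theorems~\ref{thm:stable} and~\ref{thm:height} hold.
\end{theorem}

Any $p\in(1+1/\alpha,2]$ satisfies $nB_n=O(n^p)$. If $\sigma<\infty$ we may take $p=3/2$, so the subcritical types need less than finite variance. Section~\ref{sec:sharp} shows that moments of all orders below $1+1/\alpha$ do not suffice.

\subsection{Main result when conditioning by types}

Let $I$ be a set of types, and let $x(n)\in\N^I$ satisfy $x_i(n)=a_in+O(\sqrt n)$. Let $\mathfrak T_n$ be $\cT$ conditioned on $(\#_i\cT)_{i\in I}=x(n)$, for those $n$ for which this event has positive probability.

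\begin{theorem}\label{thm:types}
Assume {\rm(C)}, that all $Z^{(i)}_j$ have finite variance, and that $I\cap[K]\ne\emptyset$. Then
\[
\frac{\sigma}{2\sqrt n}\,\mathfrak T_n\convd\cT_\be ,
\]
and \eqref{eq:tail} holds for $\mathfrak T_n$.
\end{theorem}

In the irreducible case every nonempty $I$ is allowed. Under exponential moments this theorem is proved in \cite{ABST}, where $I$ may also consist of subcritical types only.

\paragraph*{Outline of the paper}
Section~\ref{sec:ops} introduces reduction and tilting. Section~\ref{sec:reduced} proves convergence of the reduced tree, and Section~\ref{sec:original} deduces Theorem~\ref{thm:stable}. Theorems~\ref{thm:height} and~\ref{thm:main} are proved in Section~\ref{sec:height}, Theorem~\ref{thm:red} in Section~\ref{sec:reducible}, and Theorem~\ref{thm:types} in Section~\ref{sec:types}. The appendix collects standard facts on random walks.

\paragraph*{Notation}
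The positive constants $c,C$ may change from line to line. They never depend on $n$ or $x$. For real $x>0$ we put $B_x=B_{\lceil x\rceil}$. A vertex counts as one of its own ancestors.

\section{Operations on random trees}\label{sec:ops}

\subsection{Blobs and reduced forests}

Fix a type $i$. The \emph{blob} of a vertex $u$ of type $i$ consists of the vertices whose last ancestor of type $i$ is $u$, together with their offspring words. The children of type $i$ of these vertices are the \emph{exits} of the blob; unlike \cite{ABST}, we do not count them as part of it. The vertices with no ancestor of type $i$ form the \emph{stump}. The \emph{$i$-reduced forest} consists of the vertices of type $i$, the children of $u$ being the exits of its blob in lexicographic order. Its number of trees is denoted by $r$. If the root has type $i$, the stump is empty and $r=1$.

Suppose that the trees $\cT^{(j)}$ are almost surely finite. By the branching property, the tree can be built from its stump and an independent sequence $\cB_1,\cB_2,\dots$ of i.i.d.\ copies of a blob $\cB$, used in the depth-first order of the reduced forest. Let $\xi$, $W$ and $V$ be the number of exits, the weight and the number of vertices of $\cB$. Set
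\[
X=\xi-1,\qquad S_k=X_1+\dots+X_k,\qquad R_k=W_1+\dots+W_k .
\]
The number of blobs used is the hitting time of $-r$ by $S$. Unless stated otherwise, $i=1$.

The probability of a finite tree is a product over its stump and its blobs. Reordering the blobs changes neither this product nor the type counts. This gives the following observation, used in \cite{ABST} for $i=1$.

\begin{lemma}\label{lem:exch}
Condition the tree on an event determined by its type counts. Given its multiset of outdegrees, the $i$-reduced forest is then uniform among plane forests with these outdegrees.
\end{lemma}

\subsection{The canonical tilt}

For one type, \eqref{eq:tilt} is the classical tilt described in \cite{Jan}. Critical tilts of multitype trees are studied in \cite{The,PT}. Here the tilt need not be critical.

\begin{lemma}\label{lem:tilt}
Assume {\rm(A)}. The series $F_i$ have a common radius of convergence $\rho\in[1,\infty)$, and $0<F_i(\rho)<\infty$. The family $\bz_*$ is an offspring distribution that satisfies {\rm(A)} and gives the same law to $\cT_n$. Under $\bz_*$ the trees are almost surely finite, the mean matrix is finite with spectral radius at most $1$, and
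\begin{equation}\label{eq:subexp}
\PP(\#_{\bl}\cT=n)=e^{-o(n)} .
\end{equation}
If $\bz$ is critical, then $\bz_*=\bz$.
\end{lemma}

\begin{proof}
By (A), for all $i,j$ some finite value of $\cT^{(i)}$ contains a vertex of type $j$. Also, some finite value of $\cT$ contains two vertices of type $1$, neither an ancestor of the other. Replacing the subtrees at these vertices by arbitrary finite trees gives the coefficientwise inequalities
\[
F_i(z)\ge cz^{k_{ij}}F_j(z),\qquad F_1(z)\ge cz^kF_1(z)^2
\]
for some integers $k_{ij},k\ge0$. The first shows that the radii agree, and that $F_1$ is not constant (take $j$ with $\lambda_j>0$). The second gives $F_1\le1/c$ on $[1,\rho)$. Since $F_i(1)\le1$, it follows that $1\le\rho<\infty$ and $F_1(\rho)<\infty$. Hence all $F_i(\rho)$ are finite.

Decomposition at the root shows that $\zeta_*^{(i)}$ has mass one. It has the same support as $\zeta^{(i)}$. For a finite tree $t$ the factors telescope, so its tilted probability is $\rho^{\#_{\bl}t}\,\PP(\cT^{(i)}=t)/F_i(\rho)$. These numbers sum to one, and the law of $\cT_n$ is unchanged. Suppose that the tilted mean matrix had an infinite entry, or spectral radius above $1$. Replacing all sufficiently long words by the empty word would leave an irreducible supercritical process. This process survives with positive probability, a contradiction.

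Let $p(n)$ be the tilted probability of weight $n$. The second inequality above gives $p(n+n'+k)\ge c'p(n)p(n')$, so $q(n)=c'p(n-k)$ is supermultiplicative. Its support is closed under addition, and hence contains all large multiples of its greatest common divisor. By Fekete's lemma, $q(n)^{1/n}$ converges along the support. The limit is $1$, because $\sum p(n)z^n$ has radius of convergence $1$. This proves \eqref{eq:subexp}.

If $\bz$ is critical, then $F_i(1)=1$ and $\E\#_{\bl}\cT=\infty$, so $\rho=1$ and $\bz_*=\bz$.
\end{proof}

\subsection{The law of a blob}

Assume (C). Let $\hat A$ be $A$ with its first column replaced by zeros. By the Perron--Frobenius theorem, $\hat A$ has spectral radius less than $1$. The Markov chain on $[K]$ with transition probabilities $M_{ij}b_j/b_i$ is irreducible and has stationary law $(a_ib_i)$. Its return time $\varsigma$ to $1$ has exponential tails and mean
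\[
\kappa=1/(a_1b_1).
\]
The following first moment computation is standard; compare \cite[Proposition 4]{Mie} and \cite{ABST}.

\begin{lemma}\label{lem:mean}
The expected number of exits of $\cB$ at depth $t$ is $\PP(\varsigma=t)$. The expected number of its vertices of type $j$ at depth $t$ is $(\hat A^t)_{1j}$. Moreover $\E\xi=1$ and $\E\#_j\cB=a_j/a_1$. In particular,
\[
\mu:=\E W=\la/a_1\in(0,\infty),\qquad\nu:=\E V<\infty .
\]
\end{lemma}

\begin{proof}
Sum the products of entries of $A$ over the possible sequences of types. Along a sequence from $1$ to $1$, the factors $b_j/b_i$ cancel. This gives the first two claims, and $\E\xi=1$. The row vector $v=(\E\#_j\cB)_j$ satisfies $v_1=1$ and $vA=v\hat A+(\E\xi)(1,0,\dots,0)=v$. So $v=\mathbf a/a_1$.
\end{proof}

\begin{lemma}\label{lem:laplace}
We have $\sigma>0$ and $\E X^2=\sigma^2/(a_1b_1^2)$, whether finite or not. If \eqref{eq:DA} holds, then $S_k/\beta_k\convd\cS$, where $\beta_x=B_{x/a_1}/b_1$.
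\end{lemma}

\begin{proof}
If $Y=0$ almost surely, then $b_j\le b_i$ whenever $M_{ij}>0$. By irreducibility $\mathbf b$ is constant, so every type in $[K]$ has exactly one child with type in $[K]$. This contradicts (C), so $\sigma>0$.

For $j\in[K]$, let $N_j$ be the number of trees in the $1$-reduced forest of $\cT^{(j)}$. Thus $N_1=1$, and $\E N_j=b_j/b_1$ as in Lemma~\ref{lem:mean}. For $s>0$ put
\[
t=s/b_1,\qquad u_j=-\log\E e^{-sN_j},\qquad D=\sum_{k=1}^Ku_kZ_k^{(\mathsf j)}-u_{\mathsf j}.
\]
By the branching property, $\E[e^{-D}\mid\mathsf j=j]$ equals $1$ for $j\ne1$, and $\E e^{-sX}$ for $j=1$. Also $\E D=0$, since $\mathbf a$ is a left eigenvector. With $\Phi(x)=e^{-x}-1+x$, we obtain the identity
\[
a_1\E\Phi(sX)=\E\Phi(D).
\]

As $s\downarrow0$ we have $u_j\sim tb_j$. Hence $|D-tY|\le\epsilon_s\,t(1+|Y|)$ for a deterministic $\epsilon_s\to0$, and both $D$ and $tY$ are at least $-1$ for small $s$. On $[-1,\infty)$ we have $|\Phi'(x)|\le C\min(|x|,1)$ and $\Phi(x)\ge c\min(x^2,|x|)$. Therefore
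\[
|\Phi(D)-\Phi(tY)|\le C\epsilon_s\bigl(t^2+\Phi(tY)\bigr).
\]
By dominated convergence or Fatou's lemma, $t^{-2}\E\Phi(tY)\to\sigma^2/2\in(0,\infty]$. It follows that
\[
a_1\E\Phi(sX)\sim\E\Phi(sY/b_1).
\]
Dividing by $s^2$ gives the formula for $\E X^2$. For a centred variable bounded below, \eqref{eq:DA} is equivalent to $n\E\Phi(sY/B_n)\to s^\alpha$ for all $s>0$; see \cite[Sections 8.1 and 8.3]{BGT}. Applying this equivalence to $Y$ and to $X$ proves the last claim.
\end{proof}

Irreducibility gives one exponential estimate with no moment assumption.

\begin{lemma}\label{lem:compare}
Assume {\rm(C)}, or {\rm(A)} with almost surely finite trees. There is $\delta>0$ such that, for all $i\in[K]$ and $x>0$,
\[
\PP(\#_{[K]}\cT\ge x,\ \#_i\cT\le\delta x)\le Ce^{-cx},\qquad
\PP(\#_{[K]}\cB\ge x,\ \xi\le\delta x)\le Ce^{-cx}.
\]
\end{lemma}

\begin{proof}
Explore the tree or the blob, reading the words of successive vertices of type $j$ from an i.i.d.\ sequence. If $M_{jk}>0$, each word contains $k$ with some probability $q>0$. Outside an event of probability $Ce^{-cy}$, at least $qy/2$ of the first $\lceil y\rceil$ words do so. Then the presence of $y$ vertices of type $j$ forces at least $qy/2$ children of type $k$.

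If there are $x$ vertices with types in $[K]$, some type $j$ occurs at least $x/K$ times. Apply the previous estimate along a shortest path from $j$ to $i$. For the blob, take $i=1$ and $x>K$. Then $j\ne1$, and the path meets $1$ only at its end, where the children counted are exits.
\end{proof}

\section{Convergence of the reduced tree}\label{sec:reduced}

In this section we assume (C), \eqref{eq:DA}, and that for some $\delta>0$,
\begin{equation}\label{eq:T}
\PP(W>x,\ \xi\le\delta x)=o\bigl(1/(x\beta_x)\bigr)\qquad(x\to\infty).
\end{equation}
When $K'=0$, condition \eqref{eq:T} holds by Lemma~\ref{lem:compare}. The proofs use only the i.i.d.\ triples $(\xi_j,W_j,V_j)$ of nonnegative integers, through the facts $\E\xi=1$, $S_k/\beta_k\convd\cS$, $\mu,\nu\in(0,\infty)$ and \eqref{eq:T}.

Let $\ell$ be the number of vertices of type $1$. Let $H_0,\dots,H_{\ell-1}$ be their heights in the reduced forest, in depth-first order, and put $H_\ell=0$. Let $m=m(n)$ be the largest integer at most $n/\mu$ with $\PP(\ell=m)>0$, so that $m=n/\mu+O(1)$. We write $\PP_n=\PP(\,\cdot\mid\#_{\bl}\cT=n)$ and $\QQ_m=\PP(\,\cdot\mid\ell=m)$.

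\begin{theorem}\label{thm:reduced}
Under $\PP_n$ we have
\begin{equation}\label{eq:three}
\frac\ell m\convp1,\qquad
\frac1m\max_{j\le\ell}\Bigl|\sum_{k=1}^jV_k-\nu j\Bigr|\convp0,\qquad
\Bigl(\frac{\beta_m}mH_{\lfloor\ell t\rfloor}\Bigr)_{t\in[0,1]}\convd\Hex ,
\end{equation}
the last convergence being for the uniform norm.
\end{theorem}

\subsection{A local renewal theorem}

Let $\Lambda\subset\Z^2$ be the group generated by the support of $(X,W)$. It has rank two, because $X$ is nonconstant, $\E X=0$ and $\E W>0$. Let $\iota$ be its index in $\Z^2$, and set
\[
G(x,y)=\sum_{k\ge0}\PP(S_k=x,\ R_k=y).
\]
Berger \cite{Berger} studies such Green functions for walks attracted to an operator-stable law. Here we assume nothing about $W$ beyond a finite mean, and \eqref{eq:T} is not yet needed.

\begin{proposition}\label{prop:green}
The function $G$ is bounded. As $y\to\infty$, uniformly in $x$ with $(x,y)\in\Lambda$,
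\[
\beta_{y/\mu}\,G(x,y)=\frac\iota\mu\,g\Bigl(\frac x{\beta_{y/\mu}}\Bigr)+o(1).
\]
In particular $\sup_xG(x,y)\le C/\beta_y$ for $y\ge1$.
\end{proposition}

\begin{proof}
Dividing $W$ by the greatest common divisor of its support divides $\iota$ and $\mu$ by the same number. We may thus assume that this divisor is $1$. Then $\Lambda\cap(\Z\times\{0\})=\iota\Z\times\{0\}$.

Let $U_y(t)=\sum_xG(x,y)e^{\ii tx}$, which is zero for $y<0$. We have $|U_y(t)|\le U_y(0)\le1/\PP(W>0)$, so $G$ is bounded. By the renewal theorem, $U_y(0)\to1/\mu$. Write $\beta=\beta_{y/\mu}$. For $(x,y)\in\Lambda$, the function $G(\cdot,y)$ is supported on $x+\iota\Z$, and so
\begin{equation}\label{eq:inv}
\beta\,G(x,y)=\frac\iota{2\pi}\int_{|t|\le\pi\beta/\iota}U_y(t/\beta)\,e^{-\ii tx/\beta}\,dt .
\end{equation}

\emph{Step 1: pointwise limit.} Fix $t$ and an integer $L$. Let $\tau$ be the first $k$ with $R_k\ge y-L$, and let $O=R_\tau-(y-L)$. For $y>L$, summing over the position before the last step gives $\PP(O>j)\le C\,\E(W-j)^+$, uniformly in $y$ and $L$. By the strong Markov property,
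\[
U_y(t/\beta)=\E\bigl[e^{\ii tS_\tau/\beta}\,U_{L-O}(t/\beta)\bigr].
\]
As $y\to\infty$ we have $\tau/y\to1/\mu$ almost surely, so $S_\tau/\beta\convd\cS$ by the functional limit theorem. Also $U_j(t/\beta)\to U_j(0)$ for each $j\le L$. Hence
\[
\limsup_{y\to\infty}\bigl|U_y(t/\beta)-\mu^{-1}\E e^{\ii t\cS}\bigr|\le\sup_{y>L}\E\bigl|U_{L-O}(0)-\mu^{-1}\bigr| .
\]
The right side tends to $0$ as $L\to\infty$. Thus $U_y(t/\beta)\to\mu^{-1}\E e^{\ii t\cS}$.

\emph{Step 2: domination.} Let $\varphi(t,\theta)=\E e^{\ii tX+\ii\theta W}$ and $\psi(t)=|1-\varphi(t,0)|$. Since $S_k/\beta_k\convd\cS$, we have $k(1-\varphi(t/\beta_k,0))\to-(-\ii t)^\alpha$ locally uniformly. Consequently $\psi$ is regularly varying at $0$ with index $\alpha$, $k\psi(1/\beta_k)\to1$, and $\operatorname{Re}(1-\varphi(t,0))\ge c\psi(t)$ for small $t$. We claim that
\begin{equation}\label{eq:lower}
|1-\varphi(t,\theta)|\ge c\,(\psi(t)+|\theta|)\qquad\text{for }|t|\le\pi/\iota,\ |\theta|\le\pi .
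\end{equation}
By dominated convergence, as $(t,\theta)\to(0,0)$,
\[
1-\varphi(t,\theta)=1-\varphi(t,0)+\E\bigl[e^{\ii tX}(1-e^{\ii\theta W})\bigr]
=\bigl(1-\varphi(t,0)\bigr)-\ii\mu\theta+o(|\theta|).
\]
The first term lies in the cone $\{\operatorname{Re}z\ge c|z|\}$ and the second is purely imaginary. This gives \eqref{eq:lower} near the origin. If $\varphi(t,\theta)=1$, then $tx+\theta y\in2\pi\Z$ for all $(x,y)\in\Lambda$. In our rectangle, taking $(x,y)=(\iota,0)$ forces $t=0$, and then $\theta=0$. So \eqref{eq:lower} follows by compactness.

For $|z|<1$ we have $\sum_yU_y(t)z^y=(1-\E[e^{\ii tX}z^W])^{-1}$. Differentiating,
\[
\sum_yy\,U_y(t)z^y=\frac{\E[We^{\ii tX}z^W]}{(1-\E[e^{\ii tX}z^W])^2}.
\]
For $0<|t|\le\pi/\iota$, the right side is continuous on the closed unit disc. Cauchy's formula and \eqref{eq:lower} give
\[
y\,|U_y(t)|\le C\int_{-\pi}^\pi\frac{d\theta}{(\psi(t)+|\theta|)^2}\le\frac C{\psi(t)} .
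\]
Fix $\alpha'\in(1,\alpha)$. Since $\psi$ is continuous and positive on $(0,\pi/\iota]$, Potter's bounds \cite[Theorem 1.5.6]{BGT} yield $y\psi(t/\beta)\ge c|t|^{\alpha'}$ for $1\le|t|\le\pi\beta/\iota$. The integrand in \eqref{eq:inv} is therefore bounded in modulus by $C\min(1,|t|^{-\alpha'})$. Dominated convergence and Fourier inversion finish the proof.
\end{proof}

\subsection{Distribution of the reduced tree}

Let $f_r(n)$ be the probability that $r$ independent copies of $\cT$ have total weight $n$. It vanishes unless $(-r,n)\in\Lambda$. The cycle lemma (see \cite[Section 15]{Jan}) and exchangeability give
\begin{equation}\label{eq:OD}
\begin{split}
f_r(n)&=\sum_{k\ge1}\frac rk\,\PP(S_k=-r,\ R_k=n)
=\frac rn\sum_{k\ge1}\E[W_1;\ S_k=-r,\ R_k=n]\\
&=\frac rn\,\E\bigl[W\,G(-r-X,\,n-W)\bigr].
\end{split}
\end{equation}

\begin{proposition}\label{prop:forest}
As $n\to\infty$, uniformly in $r\ge1$ with $(-r,n)\in\Lambda$,
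\[
f_r(n)=\frac{r}{n\beta_{n/\mu}}\Bigl(\iota\,g\bigl(-r/\beta_{n/\mu}\bigr)+o(1)\Bigr).
\]
\end{proposition}

\begin{proof}
Multiply the last expectation in \eqref{eq:OD} by $\beta=\beta_{n/\mu}$, and split it into three parts.

On $\{W\le n/2\}$ the integrand is at most $CW$. For fixed $(X,W)$, it differs from $W\iota\mu^{-1}g(-r/\beta)$ by $o(1)$, uniformly in $r$, by Proposition~\ref{prop:green}. By dominated convergence this part is $\iota\,g(-r/\beta)+o(1)$.

The event $\{n/2<W\le n,\ \xi\le\delta n/2\}$ contributes at most $Cn\beta$ times its probability. This is $o(1)$ by \eqref{eq:T}.

On $\{n/2<W\le n,\ \xi>\delta n/2\}$ we have $-r-X\le-\delta n/2$. By Lemma~\ref{lem:dev}(i),
\[
G(-r-X,n-W)\le\sum_{k\le2n/\mu}\PP(S_k\le-\delta n/2)+\sum_{k>2n/\mu}\PP(R_k\le n)\le Ce^{-cn}.
\]
So this part is also $o(1)$.
\end{proof}

\begin{proposition}\label{prop:TV}
Fix $\epsilon\in(0,1)$ and let $k=\lfloor(1-\epsilon)m\rfloor$. Then $\PP_n(\ell>k)\to1$, and the total variation distance between the laws of $(\cB_1,\dots,\cB_k)$ under $\PP_n$ and under $\QQ_m$ tends to $0$.
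\end{proposition}

\begin{proof}
Let $f_r^\circ$ be defined like $f_r$, with every blob given weight $1$. Propositions~\ref{prop:green} and~\ref{prop:forest} apply to this weight too, the first being then Gnedenko's local limit theorem. Under $\QQ_m$, the blobs are a cyclic shift of $m$ i.i.d.\ blobs conditioned on $S_m=-1$. Hence, by Lemma~\ref{lem:bridge}, under $\QQ_m$,
\begin{equation}\label{eq:Q}
\max_{j\le m}|S_j|=O_\PP(\beta_m),\qquad
\max_{j\le m}\Bigl(|R_j-\mu j|+\Bigl|\sum_{i=1}^jV_i-\nu j\Bigr|\Bigr)=o_\PP(m).
\end{equation}

Consider a value $\omega$ of the first $k$ blobs that has positive $\QQ_m$-probability. It leaves $r=1+S_k\ge1$ independent copies of $\cT$ to be explored. Therefore
\[
\frac{\PP_n(\omega)}{\QQ_m(\omega)}=\frac{f_r(n-R_k)}{f_1(n)}\bigg/\frac{f_r^\circ(m-k)}{f_1^\circ(m)} .
\]
The point $(-r,n-R_k)=(-1,n)-(S_k,R_k)$ lies in $\Lambda$. Fix $L>0$ and a sequence $\eta_n\to0$, and suppose that $r\le L\beta_m$ and $|R_k-\mu k|\le\eta_nn$. Then $n-R_k\sim\epsilon n$ and $m-k\sim\epsilon m$. Since $g$ is positive and continuous, Proposition~\ref{prop:forest} shows that both fractions equal
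\[
(1+o(1))\,\frac r\epsilon\,\frac{\beta_m}{\beta_{\epsilon m}}\,\frac{g(-r/\beta_{\epsilon m})}{g(0)},
\]
uniformly in such $\omega$. So $\PP_n(\omega)/\QQ_m(\omega)\to1$ uniformly on this set. By \eqref{eq:Q}, the set has $\QQ_m$-probability arbitrarily close to $1$ if $L$ is large and $\eta_n\to0$ slowly enough. Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduced}}

Duquesne's theorem \cite[Theorem 3.1]{Duq} states that, under $\QQ_m$,
\begin{equation}\label{eq:Duq}
\Bigl(\frac{\beta_m}mH_{\lfloor mt\rfloor}\Bigr)_{t\in[0,1]}\convd\Hex .
\end{equation}
It assumes that $\xi$ is aperiodic; Remark~\ref{rem:per} removes this assumption. The scheme of absolute continuity followed by reflection is borrowed from Le Gall \cite{LG} and Kortchemski \cite{Kor}.

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Fix $\epsilon\in(0,1/4)$ and $\eta>0$. By Lemma~\ref{lem:dev}(i) and Proposition~\ref{prop:forest},
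\[
\PP_n(\ell\ge(1+\epsilon)m)\le\PP(R_{\lceil(1+\epsilon)m\rceil}\le n)/f_1(n)\to0 .
\]
Together with Proposition~\ref{prop:TV}, this gives $\ell/m\convp1$. The same proposition transfers \eqref{eq:Q} and \eqref{eq:Duq} to the first $\lfloor(1-\epsilon)m\rfloor$ vertices of the reduced tree under $\PP_n$. It remains to control the last $2\epsilon m$ vertices, which we call \emph{late}.

The law of the reduced tree with its marks $(W_j,V_j)$ is invariant under left-right reflection. Let $v$ be late and let $w$ be an ancestor of $v$. In the reflected depth-first order, $w$ is preceded only by its strict ancestors and by vertices that follow $v$ in the original order. Put $h_0=\lceil\eta m/\beta_m\rceil=o(m)$. For large $n$, if $w$ has height at most $h_0$, it is thus among the first $3\epsilon m$ vertices in the reflected order. Taking $w$ at height exactly $h_0$, we get
\[
\limsup_{n\to\infty}\PP_n(\text{some late vertex has height}\ge h_0)\le\PP\Bigl(\max_{[0,3\epsilon]}\Hex\ge\eta\Bigr).
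\]
The right side tends to $0$ with $\epsilon$. Outside this event we may take $w=v$, so all late vertices are among the first $3\epsilon m$ in the reflected order. With high probability, the marks $V$ of those first vertices sum to at most $4\nu\epsilon m$. Since $\Hex$ is continuous and vanishes at $1$, letting $\epsilon\to0$ and then $\eta\to0$ proves \eqref{eq:three}.
\end{proof}

\begin{remark}\label{rem:per}
We derive \eqref{eq:Duq} for periodic $\xi$. Let $(\xi',W')$ equal $(1,0)$ or $(\xi,1)$ with probability $1/2$ each, and let $V'=W'$. Then $\xi'$ is aperiodic, with normalization $\beta_{k/2}$, so Theorem~\ref{thm:reduced} is proved for this triple. Thus the height process of the $\xi'$-tree of weight $m$, multiplied by $\beta_m/(2m)$, converges to $\Hex$, and its vertices of weight $1$ are asymptotically evenly spread in depth-first order.

This tree arises from the $\xi$-tree with $m$ vertices by inserting before each vertex a path of unary vertices, of independent geometric length with mean $1$. So the $\xi$-tree has height $O_\PP(m/\beta_m)$. Since $m/\beta_m\ge m^c$ for large $m$, Lemma~\ref{lem:dev}(ii) and a union bound show that the insertion doubles all heights, up to a uniform error $o_\PP(m/\beta_m)$. This gives \eqref{eq:Duq}.
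\end{remark}

\section{From the reduced tree to the original tree}\label{sec:original}

Assume (C). For later use, the root may have any type in $[K]$ in the next two statements. For a vertex $x$, let $h(x)$ be its height and $h_1(x)$ its number of ancestors of type $1$.

\subsection{Comparison of distances}

The following spine argument is in the spirit of \cite{Mie,ABST}. It needs no moment beyond the first, because the return time $\varsigma$ always has exponential tails.

\begin{lemma}\label{lem:spine}
For all $L\ge1$ and $y>0$,
\[
\PP\bigl(\exists x:\ h_1(x)\le L,\ |h(x)-\kappa h_1(x)|>y\bigr)\le CL\exp\bigl(-c\min(y,y^2/L)\bigr).
\]
\end{lemma}

\begin{proof}
The expected number of stump vertices at height $t$ decays exponentially in $t$, since $\hat A$ has spectral radius less than $1$. This handles $h_1(x)=0$.

For $k\ge1$, cut the ancestral line of $x$ at its vertices of type $1$. By Lemma~\ref{lem:mean} and the branching property, the expected number of $x$ with $h_1(x)=k$ and $h(x)=t$ is
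\[
C_0\,\PP(\tau+\varsigma_1+\dots+\varsigma_{k-1}=t).
\]
Here the variables are independent, the $\varsigma_j$ are copies of $\varsigma$, and $\tau$ accounts for the first and last pieces of the line. Neither $C_0$ nor the law of $\tau$ depends on $k$, and $\tau$ has exponential tails because the powers of $\hat A$ decay exponentially. Apply Lemma~\ref{lem:dev}(ii) and sum over $k\le L$.
\end{proof}

\begin{proposition}\label{prop:lift}
Assume \eqref{eq:DA}. Let $E_n$ be events with $\PP(E_n)\ge cn^{-C}$, and let $m=m(n)$ be of order $n$. Suppose that, conditionally on $E_n$, the size of the stump is tight and \eqref{eq:three} holds. Then the tree conditioned on $E_n$, rescaled by $\beta_m/(\kappa m)$, converges in distribution to $\mathbf T_\alpha$.
\end{proposition}

\begin{proof}
By \eqref{eq:three}, $\max_xh_1(x)=O_\PP(m/\beta_m)$. Apply Lemma~\ref{lem:spine} with $L$ a large multiple and $y$ a small multiple of $m/\beta_m$. Since $m/\beta_m$ grows at least like a positive power of $n$, the bound is $o(\PP(E_n))$. So, conditionally on $E_n$,
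\[
\Delta:=\max_x|h(x)-\kappa h_1(x)|=o_\PP(m/\beta_m).
\]

Give the index $j$ to the vertices of $\cB_{j+1}$, and the index $0$ to those of the stump. Let $x,x'$ have indices $j\le j'$ and last common ancestor $x''$. Then $h_1(x)$, $h_1(x')$ and $h_1(x'')$ are within $1$ of $H_j$, $H_{j'}$ and $\min_{[j,j']}H$ respectively. Since $d(x,x')=h(x)+h(x')-2h(x'')$,
\[
\Bigl|d(x,x')-\kappa\bigl(H_j+H_{j'}-2\min_{[j,j']}H\bigr)\Bigr|\le4\Delta+4\kappa .
\]

List the vertices by increasing index, starting with the root, and assign to them consecutive subintervals of $[0,1]$ of equal length. Let $x(t)$ be the vertex assigned to $t$, and $j(t)$ its index. By \eqref{eq:three}, $\sup_t|j(t)/\ell-t|\convp0$. By Skorokhod's representation theorem, we may assume that all these convergences hold almost surely. Then
\[
\sup_{s,t}\Bigl|\frac{\beta_m}{\kappa m}\,d(x(s),x(t))-d_{\Hex}(s,t)\Bigr|\to0 .
\]
Pairing $x(t)$ with the class of $t$ in $\mathbf T_\alpha$ gives a correspondence that matches the roots, has vanishing distortion, and supports a coupling of the two measures. This implies the convergence \cite[Section 6]{Mie2}.
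\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}\label{sec:pfstable}

We prove the conclusion under (C), \eqref{eq:DA} and \eqref{eq:T}, which covers the irreducible case. Proposition~\ref{prop:forest} gives
\begin{equation}\label{eq:size}
\PP(\#_{\bl}\cT=n)\sim\frac{\iota\,g(0)}{n\beta_{n/\mu}} .
\end{equation}
By Theorem~\ref{thm:reduced}, Proposition~\ref{prop:lift} applies. Put $N=n/\la$. By Lemmas~\ref{lem:mean} and~\ref{lem:laplace}, $m\sim a_1N$ and $\beta_m\sim B_N/b_1$. Therefore
\[
\frac{\beta_m}{\kappa m}\sim\frac{B_N}N\sim\la^{1-1/\alpha}\frac{B_n}n ,
\]
which is the required normalization.\qed

\section{Bounds on the height}\label{sec:height}

\subsection{Forests with prescribed degrees}

We use \cite[Theorems 6 and 7]{AD}. Let $T$ be a uniform rooted labelled tree with outdegrees $d_1,\dots,d_\ell$. Let $\delta'$ be the proportion of outdegrees different from $1$, let $s^2=\ell^{-1}\sum_jd_j(d_j-1)$, and let $s'=s/\sqrt{\delta'}$. Then, for all $x>0$,
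\begin{equation}\label{eq:AD}
\PP\bigl(\Ht(T)\ge x\sqrt\ell\bigr)\le5e^{-\delta'x^2/2^{12}},\qquad
\PP\Bigl(\Ht(T)\ge2^{15}\sqrt\ell\,\frac{\log(1+s')}s\Bigr)\le\frac4{(1+s')^2}.
\end{equation}

\begin{lemma}\label{lem:AD}
Fix $\delta>0$. Let $\mathcal F$ be a uniform plane forest with $r\geq1$ trees and a prescribed multiset of $\ell$ outdegrees, at least $\delta\ell$ of which are zero. Let $(d_j')$ be obtained from these outdegrees by replacing one zero with $r-1$.
\begin{enumerate}
\item[(i)] We have $\PP(\Ht(\mathcal F)>x)\le Ce^{-cx^2/\ell}$ for $x>0$, where $C,c$ depend only on $\delta$.
\item[(ii)] For each $\eta>0$ there is $L=L(\delta,\eta)$ such that $\sum_jd_j'(d_j'-1)\ge L\ell$ implies $\PP(\Ht(\mathcal F)>\eta\sqrt\ell)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every labelled forest with outdegrees $d_1,\dots,d_\ell$ has $r!\prod_jd_j!$ plane orderings. So we may take $\mathcal F$ to be a uniform labelled forest. Join its roots to a new vertex. This gives a uniform unrooted tree with degrees $r,d_1+1,\dots,d_\ell+1$. Fix $j$ with $d_j=0$, delete the vertex $j$, and root the tree at its former neighbour. These operations are bijective, so the result is a uniform rooted tree $T$ with outdegrees $(d_j')$. It has at least $\max(\delta\ell-1,1)\ge\delta\ell/2$ leaves, and $\Ht(\mathcal F)\le2\Ht(T)$. Now apply \eqref{eq:AD}.
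\end{proof}

\subsection{Proof of Theorem~\ref{thm:height}}

By Lemma~\ref{lem:tilt} we may replace $\bz$ with $\bz_*$. Let $\mathcal F_i$ be the $i$-reduced forest of $\cT_n$, and let $\xi^{[i]}$ be the number of exits of an unconditioned blob for type $i$. An ancestral line contains at most $\Ht(\mathcal F_i)+1$ vertices of type $i$. Hence
\begin{equation}\label{eq:sum}
\Ht(\cT_n)\le K+\sum_{i=1}^K\Ht(\mathcal F_i).
\end{equation}

By \eqref{eq:subexp}, for every $\eta>0$ the conditioning multiplies probabilities by at most $C_\eta e^{\eta n}$. If $\lambda_i>0$, then $\#_i\cT_n\le n$. Lemma~\ref{lem:compare} therefore gives
\[
\PP(|\cT_n|\ge x)\le Ce^{-cx}\qquad\text{for }x\ge n/\delta .
\]
This proves \eqref{eq:tail} for $x\ge n/\delta$. Since $|\cT_n|\ge n/\max_i\lambda_i$, the same lemma gives $\delta_0>0$ such that, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:counts}
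\delta_0n\le\#_i\cT_n\le n/\delta\qquad\text{for all }i .
\end{equation}
Let $f:\N_0\to\mathbb R$ be bounded and let $\eta>0$. Apply Hoeffding's inequality to the first $j$ blobs, and sum over $j\ge\delta_0n$. With probability at least $1-Ce^{-cn}$, where $C,c$ depend on $f$ and $\eta$, the outdegrees $d_u$ of $\mathcal F_i$ satisfy
\begin{equation}\label{eq:emp}
\Bigl|\frac1{\#_i\cT_n}\sum_{u\in\mathcal F_i}f(d_u)-\E f(\xi^{[i]})\Bigr|\le\eta .
\end{equation}
We have $\PP(\xi^{[i]}=0)>0$, because $\cT^{(i)}$ is finite. So, outside an event of probability $Ce^{-cn}$, each $\mathcal F_i$ has at most $n/\delta$ vertices and a proportion of leaves bounded away from zero. Lemmas~\ref{lem:exch} and~\ref{lem:AD}(i), together with \eqref{eq:sum}, give
\[
\PP(\Ht(\cT_n)>x)\le Ce^{-cx^2/n}+Ce^{-cn}.
\]
This proves \eqref{eq:tail} for $x\le n/\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

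Again replace $\bz$ with $\bz_*$. If it is critical with finite variance, apply Theorem~\ref{thm:stable} with $B_n=\sigma\sqrt{n/2}$ and $\mathbf T_2=\sqrt2\,\cT_\be$.

In the other cases, fix $i$, put $\ell=\#_i\cT_n$, and let $(d_j')$ be the sequence that Lemma~\ref{lem:AD} associates with $\mathcal F_i$. By \eqref{eq:sum}, \eqref{eq:counts} and Lemma~\ref{lem:AD}(ii), it suffices to show that
\begin{equation}\label{eq:infty}
\frac1\ell\sum_jd_j'(d_j'-1)\convp\infty .
\end{equation}

Suppose that $\bz$ is critical and $\sigma=\infty$. Lemma~\ref{lem:laplace}, with $i$ in the role of $1$, shows that $\xi^{[i]}$ has infinite variance. Then \eqref{eq:infty} follows from \eqref{eq:emp} with $f(d)=d(d-1)\mathbf 1_{d\le L}$ and $L$ large.

Otherwise, $M$ has spectral radius $\varrho<1$. The computation of Lemma~\ref{lem:mean} gives $\E\xi^{[i]}=\E\varrho^{\varsigma}<1$, where $\varsigma$ is now the return time to $i$ of the chain associated with $M/\varrho$. Let $\eta=(1-\E\xi^{[i]})/3$ and fix $L$. By \eqref{eq:emp} with $f(d)=d\mathbf 1_{d\le L}$, the terms $d_j'\le L$ sum to at most $(1-2\eta)\ell+L$ with high probability. All the $d_j'$ together sum to $\ell-1$, so those exceeding $L$ sum to at least $\eta\ell$. The left side of \eqref{eq:infty} is then at least $\eta L$, and $L$ was arbitrary.\qed

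\subsection{Events of polynomial probability}

For Theorems~\ref{thm:red} and~\ref{thm:types} we follow the proof of the tail bound in \cite{ABST}, with Lemma~\ref{lem:spine} in place of exponential moments.

\begin{proposition}\label{prop:poly}
Assume {\rm(C)}, with any root type in $[K]$. Let $E_n$ be events determined by the type counts, with $\PP(E_n)\ge cn^{-C}$, on which the weight is at most $C_0n$. Then \eqref{eq:tail} holds for the tree conditioned on $E_n$.
\end{proposition}

\begin{proof}
We may assume that $x\ge\max(\sqrt n,2\kappa)$. Let $L=x/(2\kappa)$, $C_1=2C_0/\mu$ and $\delta=\PP(\xi=0)/2$. By Lemmas~\ref{lem:spine} and~\ref{lem:dev}(i), each of the following events has probability at most $Ce^{-cx}$:
\begin{itemize}
\item some vertex with at most $L$ ancestors of type $1$ has height greater than $x$;
\item $E_n$ holds and $\ell\ge\max(L,C_1n)$;
\item $\ell\ge L$, and the $1$-reduced forest has fewer than $\delta\ell$ leaves.
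\end{itemize}
Since $n\le x^2$, a bound of the same form holds conditionally on $E_n$. Outside these events, a height greater than $x$ forces the reduced forest to have height greater than $L-1$, at most $C_1n$ vertices, and at least $\delta\ell$ leaves. By Lemmas~\ref{lem:exch} and~\ref{lem:AD}(i), this has conditional probability at most $Ce^{-cx^2/n}$.
\end{proof}

\section{The reducible case}\label{sec:reducible}

\subsection{Preparations}

\begin{lemma}\label{lem:Lp}
Assume {\rm(C)}. Let $J\subset\{2,\dots,K+K'\}$ and $p\in(1,2]$. Suppose that $Z_j^{(i)}\in L^p$ for all $i$ and all $j\in J$. Then $\#_J\cB\le C\,\#_{J^c}\cB+D$ for some $D\in L^p$.
\end{lemma}

\begin{proof}
The restriction of $A$ to $J\times J$ is a principal submatrix of $\hat A$, so its spectral radius is less than $1$. Hence there is $v\ge0$, vanishing outside $J$, with $v_i=1+(Av)_i$ for $i\in J$. For a vertex $x\in\cB$ of type $e(x)$, with $Z_j(x)$ children of type $j$, set
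\[
D_x=\sum_{j\in J}v_jZ_j(x)-(Av)_{e(x)} .
\]
The children of vertices of $\cB$ whose types lie in $J$ are exactly the vertices of $\cB$ with types in $J$. Therefore
\[
D:=\sum_{x\in\cB}D_x=\#_J\cB-\sum_{x\in\cB,\ e(x)\notin J}(Av)_{e(x)} .
\]
In breadth-first order, the $D_x$ are martingale differences with bounded conditional $p$th moments. Since $p\le2$, Burkholder's inequality gives $\E|D|^p\le C\,\E\sum_x|D_x|^p\le C\,\E V<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

Take for $J$ the set of types greater than $K$. By Lemma~\ref{lem:Lp}, $W\le C(\#_{[K]}\cB+|D|)$. For $\delta$ small enough, Lemma~\ref{lem:compare} gives
\[
\PP(W>x,\ \xi\le\delta x)\le Ce^{-cx}+\PP(|D|>cx)=o(x^{-p}).
\]
Since $x\beta_x=O(x^p)$, condition \eqref{eq:T} holds, and Section~\ref{sec:pfstable} applies. The tail bound follows from \eqref{eq:size} and Proposition~\ref{prop:poly}.\qed

\subsection{Optimality of the exponent}\label{sec:sharp}

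Let $K=K'=1$ and $\bl=(1,1)$. A vertex of type $1$ has $\xi$ children of type $1$, where $\xi$ is critical and $\beta_n\sim cn^{1/\alpha}$. Independently, it has $\chi$ childless children of type $2$, where $\PP(\chi=4^k)$ is proportional to $4^{-k(1+1/\alpha)}$ for $k\ge1$. Then $\chi$ has all moments of order less than $1+1/\alpha$, and $W=1+\chi$. For $n=4^k+1$, formula \eqref{eq:OD} and Proposition~\ref{prop:green} give
\[
f_1(n)\le\frac C{n\beta_n}+C\,\PP(W>n/2)\le Cn^{-1-1/\alpha}.
\]
On the other hand, $\PP(\xi=0,\ \chi=4^k)\ge cn^{-1-1/\alpha}$. Along this sequence, $\cT_n$ is thus a star with probability bounded away from zero, and the convergence fails.

\section{Conditioning by types}\label{sec:types}

We prove Theorem~\ref{thm:types}. Relabel the types in $[K]$ so that $1\in I$. The root now has some type in $[K]$. Let $E_n$ be the conditioning event, and let $m=x_1(n)$, so that $\ell=m$ on $E_n$.

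\emph{The probability of $E_n$.} Let $\Xi=(\xi,(\#_j\cB)_{j\in I\setminus\{1\}})$. Its mean is $(a_j/a_1)_{j\in I}$, so $x(n)=m\,\E\Xi+O(\sqrt n)$. It is square integrable, by Lemma~\ref{lem:laplace} and by Lemma~\ref{lem:Lp} with $J=\{2,\dots,K+K'\}$ and $p=2$. Let $\Gamma$ be the group generated by the differences of its values, and let $d$ be the rank of $\Gamma$. Let $\Xi_0$ be the analogous vector for the stump, with first coordinate $r$. By the cycle lemma,
\[
\PP(E_n\mid\text{stump})=\frac rm\,\PP\bigl(\Xi_1+\dots+\Xi_m=x(n)-\Xi_0\mid\text{stump}\bigr).
\]

If the root has type $i\ne1$, then with positive probability a blob contains a vertex of type $i$, and the part of the blob descending from it may be any stump. So any two values of $\Xi_0$ differ by an element of $\Gamma$. As $\PP(E_n)>0$, the point $x(n)-\Xi_0$ lies in the coset of $\Gamma$ that supports $\Xi_1+\dots+\Xi_m$, whatever the stump. By Lemma~\ref{lem:llt}, the displayed probability is at most $Crn^{-1-d/2}$, and it is of order $n^{-1-d/2}$ for each fixed stump with $r\ge1$.

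Since $\E r<\infty$, we conclude that $\PP(E_n)$ is of order $n^{-1-d/2}$ and that the stump is tight given $E_n$. The tail bound follows from Proposition~\ref{prop:poly} with $\bl=(1,0,\dots,0)$.

\emph{The reduced forest.} We verify \eqref{eq:three} conditionally on $E_n$ and on a fixed stump with $r\ge1$. After a uniform cyclic shift, the blobs are i.i.d.\ conditioned on the sum of the $\Xi_j$. By Lemmas~\ref{lem:llt} and~\ref{lem:bridge}, the law of large numbers holds uniformly over cyclic intervals for each of $V$, $\xi^2$ and $\mathbf 1_{\xi=k}$. This gives the second part of \eqref{eq:three}, and also $\max_j\xi_j=o_\PP(\sqrt m)$.

The shifted walk has exchangeable increments. By \cite[Theorem 24.1]{Bil}, it converges after rescaling to a Brownian bridge, which has a unique minimum. The $r$ trees end at times when the shifted walk is within $r$ of its minimum. Hence all trees but one have $o_\PP(m)$ vertices in total. Given their multisets of outdegrees, the $r$ trees are uniform.

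For the large tree, the empirical law of the outdegrees and its second moment converge in probability to those of $\xi$, and the maximal outdegree is $o_\PP(\sqrt m)$. As in \cite{ABST}, we invoke \cite[Theorem 3]{BM}: under these conditions the height process, divided by $\sqrt m$, converges to $2\be/\sqrt{\E X^2}$.

For the small trees, use Hoeffding's inequality and the lower bound on $\PP(E_n)$. With high probability, every run of $j\ge n^{1/3}$ consecutive blobs contains at least $j\,\PP(\xi=0)/2$ blobs with no exit. By Lemma~\ref{lem:AD}(i), the small trees therefore have height $o_\PP(\sqrt m)$.

Thus \eqref{eq:three} holds with $\alpha=2$ and $\beta_m\sim\sqrt{m\,\E X^2/2}$. Since $m\sim a_1n$, Lemma~\ref{lem:laplace} gives $\beta_m/(\kappa m)\sim\sigma/\sqrt{2n}$. Proposition~\ref{prop:lift} and $\mathbf T_2=\sqrt2\,\cT_\be$ complete the proof.\qed

\appendix
\section{Appendix}

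\subsection{Deviation inequalities}

\begin{lemma}\label{lem:dev}
Let $\Sigma_k$ be the sum of $k$ independent copies of a centred variable $U$.
\begin{enumerate}
\item[(i)] If $U$ is bounded below and $\epsilon>0$, there is $c>0$ such that $\PP(\Sigma_k\le-\epsilon L)\le e^{-cL}$ for all $k\le L$.
\item[(ii)] If $|U|$ has an exponential moment, there is $c>0$ such that $\PP(|\Sigma_k|>y)\le2e^{-c\min(y,y^2/L)}$ for all $k\le L$ and $y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Chernoff's bound. In (i), $0\le\log\E e^{-sU}=o(s)$ as $s\downarrow0$. In (ii), $\log\E e^{sU}\le Cs^2$ for small $|s|$.
\end{proof}

\subsection{Local limit estimates and bridges}

The next lemma is a consequence of the multivariate local limit theorem \cite[Section 22]{BR}, applied in $\Gamma\simeq\Z^d$.

\begin{lemma}\label{lem:llt}
Let $\Sigma_k$ be the sum of $k$ independent copies of a square integrable integer vector $\Xi$. Let $\Gamma$ be the group generated by the differences of its values, and let $d$ be its rank. Then $\sup_z\PP(\Sigma_k=z)\le Ck^{-d/2}$. If $z_k=k\E\Xi+O(\sqrt k)$ lies in the coset of $\Gamma$ that supports $\Sigma_k$, then $\PP(\Sigma_k=z_k)\ge ck^{-d/2}$ for large $k$.
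\end{lemma}

\begin{lemma}\label{lem:bridge}
Let $\Sigma_k$ be the sum of a fixed lattice-valued function over the i.i.d.\ blobs $\cB_1,\dots,\cB_k$. Suppose that $\PP(\Sigma_m=z_m)\ge c\sup_z\PP(\Sigma_{\lfloor m/2\rfloor}=z)$, and condition on $\Sigma_m=z_m$. If $f(\cB)$ is integrable and centred, then the maximum of $|\sum_{j\in\mathcal I}f(\cB_j)|$ over cyclic intervals $\mathcal I\subset[m]$ is $o_\PP(m)$. If $S_k/\beta_k\convd\cS$, it is $O_\PP(\beta_m)$ for $f(\cB)=X$.
\end{lemma}

\begin{proof}
The conditional law of the first $\lceil m/2\rceil$ blobs has density at most $1/c$ with respect to their unconditioned law. The same holds for the last $\lceil m/2\rceil$ blobs. For intervals inside one half, the claims thus follow from the strong law of large numbers and the functional limit theorem. A cyclic interval is a disjoint union of at most three such intervals.
\end{proof}

\begin{thebibliography}{99}
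\bibitem{ABST} L. Addario-Berry, P. Beltran, B. Stufler and P. Th\'evenin. Scaling limits of multitype Bienaym\'e trees. arXiv:2507.23241 (2025).
\bibitem{AD} L. Addario-Berry and S. Donderwinkel. Random trees have height $O(\sqrt n)$. \emph{Ann. Probab.} 52 (2024). arXiv:2201.11773.
\bibitem{Ald} D. Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993).
\bibitem{AC} O. Angtuncio Hern\'andez and D. Clancy Jr. Multitype L\'evy trees as scaling limits of multitype Bienaym\'e--Galton--Watson trees. arXiv:2502.04238 (2025).
\bibitem{Berger} Q. Berger. Strong renewal theorems and local large deviations for multivariate random walks and renewals. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{BS} M. A. Bernard and R. Stephenson. The skeleton-blocks decomposition of Bienaym\'e trees, and applications to their local convergence. arXiv:2609.20657 (2026).
\bibitem{Ber} G. Berzunza. On scaling limits of multitype Galton--Watson trees with possibly infinite variance. \emph{ALEA} 15 (2018).
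\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.
\bibitem{Bil} P. Billingsley. \emph{Convergence of Probability Measures}. Wiley, 1968.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BM} N. Broutin and J.-F. Marckert. Asymptotics of trees with a prescribed degree sequence and applications. \emph{Random Structures Algorithms} 44 (2014).
\bibitem{Duq} T. Duquesne. A limit theorem for the contour process of conditioned Galton--Watson trees. \emph{Ann. Probab.} 31 (2003).
\bibitem{HS} B. Haas and R. Stephenson. Scaling limits of multi-type Markov branching trees. \emph{Probab. Theory Related Fields} 180 (2021).
\bibitem{Har} T. E. Harris. \emph{The Theory of Branching Processes}. Springer, 1963.
\bibitem{Jan} S. Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9 (2012).
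\bibitem{Kor} I. Kortchemski. Invariance principles for Galton--Watson trees conditioned on the number of leaves. \emph{Stochastic Process. Appl.} 122 (2012).
\bibitem{LG} J.-F. Le Gall. It\^o's excursion theory and random trees. \emph{Stochastic Process. Appl.} 120 (2010).
\bibitem{Mie} G. Miermont. Invariance principles for spatial multitype Galton--Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).
\bibitem{Mie2} G. Miermont. Tessellations of random maps of arbitrary genus. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).
\bibitem{PT} R. Poudevigne and P. Th\'evenin. Existence of critical tiltings and local limits of general size-conditioned Bienaym\'e--Galton--Watson multitype trees. arXiv:2503.11501 (2025).
\bibitem{Ste} R. Stephenson. Local convergence of large critical multi-type Galton--Watson trees and applications to random maps. \emph{J. Theoret. Probab.} 31 (2018).
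\bibitem{The} P. Th\'evenin. Critical exponential tiltings for size-conditioned multitype Bienaym\'e--Galton--Watson trees. arXiv:2310.12897 (2023).
\end{thebibliography}

\end{document}
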